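\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tick}{\heartsuit}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\mg}{\mathbin{\|}}
\newcommand{\xto}[1]{\xrightarrow{#1}}
\newcommand{\To}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\Rf}{\mathrm{Ref}}
\newcommand{\Fail}{\mathrm{Fail}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cl}{\mathrm{cl}}
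\newcommand{\bv}{\mathrm{bv}}

\title{Equational full abstraction for fair testing\\ in the $\pi$-calculus and its extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The presheaf models of CCS and of the $\pi$-calculus capture fair testing equivalence only after a quotient by all semantic tests. We construct a denotational model of the $\pi$-calculus in which two processes are fair testing equivalent iff their denotations are equal. The model is compositional, interprets recursion by a fixed point, and comes with a description of its definable elements. No operator for comparing names is needed, and terms may be either infinite or finitely presented.

The construction is parameterised by a finite `rule of the game'. The same theorem thus covers synchronous and asynchronous communication, with any combination of match, mismatch, join patterns, references and encryption. The proof uses plays which contain no names but record simultaneous actions, and a realisation of sequential machines on such plays by processes.
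\end{abstract}

\tableofcontents

\section{Introduction}

A process passes a \emph{fair test} when success remains reachable, however the two have interacted so far~\cite{BRV,NC}. Hirschowitz~\cite{H} gave a game semantics for CCS, based on presheaves, which preserves and reflects the induced equivalence. He proposed to treat next the $\pi$-calculus, then features such as joins, references and encryption, and eventually a general format, the semantics being derived from the rule of the game. The first step was taken by Eberhart, Hirschowitz and Seiller~\cite{EHS}.

Both results are \emph{intensional}. Equality of strategies is too fine, so two strategies are deemed equivalent when they pass the same tests, where tests range over all strategies. This carries the definition of fair testing over to the model, without saying what a fair test can observe. In the absence of name passing, that question was answered by Rensink and Vogler~\cite{RV}. We answer it for the $\pi$-calculus and for a general format of its extensions, and we turn the answer into a model whose equality is fair testing equivalence.

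\subsection{Overview of the approach}

\subsubsection*{Plays without names}
Rensink and Vogler's observations are \emph{tree failures}: a trace, followed by a set of traces which the process may then refuse. On the usual transition system of the $\pi$-calculus, these distinguish too much, for two reasons. A test listening on a channel cannot select the name it will receive (Example~\ref{ex:select}). And it cannot in general tell whether two names that it has received are equal (Example~\ref{ex:equator}). Our plays therefore record which guards were fired, on which \emph{variables}. The values of the variables belong to a separate \emph{world}, which decides whether a play can take place.

\subsubsection*{Simultaneous guards}
A test still learns something about names, by sending on one variable while listening on another. So a move may consist of several guards. The test cannot force them to fire together, since the process may intercept either of them. We express this by requiring all sets of plays to be closed under splitting moves into consecutive parts. This one closure condition turns out to describe exactly the power of tests, for every rule in our format.

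\subsubsection*{Recursion}
Recursive processes are not least fixed points for inclusion of failures (Example~\ref{ex:lfp}). They are least in a lexicographic sense: one first minimises traces, and then failures among the fixed points with those traces.

\subsection{Main result}

A \emph{rule} (Definition~\ref{def:rule}) lists the ways in which guards may fire together, consuming and producing tokens in a shared store. Each rule yields a calculus, which we study in two \emph{regimes}. In the \emph{infinitary} one, processes and tests are arbitrary infinite terms, as in~\cite{H,EHS}. In the \emph{finitary} one, both are given by finitely many recursive equations. Each regime has its own model. We write $P\sqsubseteq Q$ when $Q$ passes all fair tests that $P$ passes.

\begin{thm}\label{thm:main}
Fix any rule and either regime. There are posets $(\D_\Gamma,\subseteq)$ of closed behaviours, defined from the rule without reference to terms, and an interpretation $\sem{P}\in\D_\Gamma$ of processes with free variables in $\Gamma$, with the following properties.
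\begin{enumerate}
\item \emph{Full abstraction.} $P\sqsubseteq Q$ iff $\sem Q\subseteq\sem P$, iff in each world every refusal of $Q$ is a failure of $P$. In particular, $P$ and $Q$ are fair testing equivalent iff $\sem P=\sem Q$.
\item \emph{Compositionality.} Guarded sums (including name creation), parallel composition and substitution are interpreted by monotone operations.
\item \emph{Recursion.} The solution of a system of equations denotes the lexicographically least fixed point of the corresponding operation.
\item \emph{Universality.} An element of $\D_\Gamma$ is the denotation of a process iff it is the closure of an enumerable process behaviour.
\end{enumerate}
\end{thm}

The smallest synchronous rule gives the calculus of~\cite{EHS} in the infinitary regime, and the $\pi$-calculus of~\cite{Milner}, with recursive definitions, in the finitary one. To our knowledge, neither a characterisation of fair testing nor an equationally fully abstract model for it was known for either calculus.

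\subsection{Plan and overview}

Section~\ref{sec:prelim} defines rules and fair testing. Section~\ref{sec:fail} introduces behaviours and characterises their testing preorder by failures. Section~\ref{sec:model} builds the model and proves parts (2) and (3) of the theorem. Parts (1) and (4) require that semantic objects be definable by terms. In Section~\ref{sec:main}, we derive both from one statement about sequential machines, whose proof is of a different nature and is postponed to Section~\ref{sec:real}.

\subsection{Related work}

The closest work is~\cite{RV,H,EHS}. Our passage from refusals to failures is the saturation of tree failures in~\cite{RV}, where congruence for recursion is also studied. What we add is a notion of play for which this saturation is exact in the presence of names, the definability results, and the fixed-point semantics. Behaviours are a variant of possible futures~\cite{RB}. Proposition~\ref{prop:iter} is a transfinite analogue of Ware and Malik's inductive description of the conflict preorder~\cite{WM}. A fixed point computed in two stages occurs in Roscoe's work on divergence in CSP~\cite{Roscoe}.

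For name-passing calculi, fully abstract models or characterisations are known for strong bisimilarity~\cite{FMS,Stark}, for may and must testing with mismatch~\cite{BD,Hennessy}, and, using games, for may testing~\cite{Laird}. Boreale and Sangiorgi~\cite{BS} characterise barbed equivalence without matching. The idea that an observer knows names only through aliases, on which it may communicate with itself, should be credited to them. Fournet and Gonthier~\cite{FG} locate fair testing among the equivalences of asynchronous calculi, and program an interpreter as a universal context, as we do in Section~\ref{sec:real}. Recently, Bernardi, F\'er\'ee and Lopez~\cite{BFL} characterised must testing uniformly for synchronous and asynchronous CCS, with and without value passing.

\section{Prerequisites and preliminaries}\label{sec:prelim}

\subsection{Rules of the game}

We fix disjoint, countably infinite sets of \emph{variables} and \emph{names}. Terms contain variables, and names are their values at run time.

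A \emph{signature} consists of finitely many \emph{guard symbols} $g$ and \emph{token symbols} $k$. An \emph{event} $g(\vec a;\vec b)$ has names $\vec a$ as \emph{arguments} and names $\vec b$ as \emph{results}. A \emph{token} has the form $k(\vec a)$. The lengths of these lists are determined by the symbol. A \emph{store} is a finite multiset of tokens.

An \emph{interaction} $\mu\xto{E}\mu'$ consists of a non-empty, finite multiset $E$ of events, a consumed store $\mu$ and a produced store $\mu'$. A name occurring in it is \emph{old} if it occurs in $\mu$ or is an argument of some event, and \emph{new} otherwise.

\begin{defi}\label{def:rule}
A \emph{rule} is a set of interactions which is closed under permutations of names, has finitely many orbits, uses every guard symbol, and satisfies the following.
\begin{itemize}
\item[(R1)] For all $a,b$, it contains $\emptyset\xto{\s{new}(;a)}\emptyset$, and either (the rule is \emph{synchronous})
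\[\emptyset\xto{\s{out}(a,b;),\ \s{in}(a;b)}\emptyset,\]
or (the rule is \emph{asynchronous})
\[\emptyset\xto{\s{out}(a,b;)}\s{msg}(a,b)\qquad\text{and}\qquad \s{msg}(a,b)\xto{\s{in}(a;b)}\emptyset.\]
These interactions are called \emph{basic}.
\item[(R2)] No other interaction involves $\s{new}$. If a non-basic interaction has an event $\s{out}(a,b;)$ or $\s{in}(a;b)$, or consumes $\s{msg}(a,b)$, then $a$ is an argument of one of its events whose symbol is neither $\s{out}$ nor $\s{in}$.
\end{itemize}
\end{defi}

Condition (R2) says that an additional primitive has to know a channel in order to interfere with it.

\begin{exa}
The basic interactions give the synchronous $\pi$-calculus, or the asynchronous one with guarded choice. One may add any of the following, where old names may coincide unless otherwise stated.
\begin{itemize}
\item Match and mismatch guards: $\emptyset\xto{\s{eq}(a,a;)}\emptyset$, and $\emptyset\xto{\s{neq}(a,b;)}\emptyset$ for $a\neq b$.
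\item Join patterns: $\emptyset\xto{\s{out}(a,b;),\ \s{out}(c,d;),\ \s{join}(a,c;b,d)}\emptyset$, or the variant consuming two messages.
\item References: $\emptyset\xto{\s{ref}(b;r)}\s{cell}(r,b)$, with $\s{cell}(r,b)\xto{\s{get}(r;b)}\s{cell}(r,b)$ and $\s{cell}(r,b)\xto{\s{set}(r,c;)}\s{cell}(r,c)$.
\item Encryption: $\emptyset\xto{\s{enc}(k,b;c)}\s{ciph}(c,k,b)$, with $\s{ciph}(c,k,b)\xto{\s{dec}(k,c;b)}\s{ciph}(c,k,b)$.
\end{itemize}
\end{exa}

We fix a rule for the rest of the paper. A \emph{guard} $g(\vec x;\vec y)$ has free variables $\vec x$ and binds the distinct variables $\vec y$. We write $\nu y$, $\bar xy$ and $x(y)$ for $\s{new}(;y)$, $\s{out}(x,y;)$ and $\s{in}(x;y)$.

\begin{defi}
A \emph{move} $m$ is a non-empty multiset of guards whose multiset of symbols is contained in that of some interaction. Its bound variables $\bv(m)$ are pairwise distinct and not free in $m$.
\end{defi}

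Any non-empty part of a move is a move, and the size of moves is bounded.

\begin{defi}
A \emph{world} $\omega=(\eta,\sigma)$ over a finite set $\Delta$ of variables consists of a map $\eta$ from $\Delta$ to names and a store $\sigma$. Let $m$ have its free variables in $\Delta$ and its bound variables outside $\Delta$. We write $(\eta,\sigma+\mu)\xto{m}(\eta',\sigma+\mu')$ when $\eta'$ extends $\eta$ to $\bv(m)$, and $\mu\xto{\eta'(m)}\mu'$ is an interaction whose new names do not occur in the source world.
\end{defi}

One may restrict worlds to any class of stores closed under permutations and transitions, e.g., those with at most one cell for each reference. Nothing below depends on this choice.

\subsection{Processes and fair testing}

\emph{Processes} over a finite set $\Gamma$ of variables are the possibly infinite terms
\[P,Q\ ::=\ \textstyle\sum_{i=1}^n\alpha_i.P_i\ \ \big|\ \ (P\mid Q)\]
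with free variables in $\Gamma$, where each $\alpha_i$ is a guard or $\tau$. The empty sum is $0$. \emph{Test terms} may in addition have summands $\tick$. Terms are identified up to renaming of bound variables.

A \emph{system of equations} is a family $A_j(\vec x_j)=E_j$. Each $E_j$ is a finite term over $\vec x_j$ which may contain calls $A_k(\vec y)$, but is not itself a call. Unfolding gives its unique solution in terms. For instance, $!P$ solves $A=P\mid A$. In the \emph{finitary regime}, all terms, including test terms, must be instances of solutions of finite systems. In the \emph{infinitary regime} there is no restriction. We fix a regime.

Finite multisets $S$ of terms have \emph{symbolic transitions}
\begin{gather*}
S,(P\mid Q)\xto{\eps}S,P,Q\qquad\qquad S,(\tau.P+\cdots)\xto{\eps}S,P\\
S,(\alpha_1.P_1+\cdots),\dots,(\alpha_k.P_k+\cdots)\xto{m}S,P_1,\dots,P_k,
\end{gather*}
where $m=\{\alpha_1,\dots,\alpha_k\}$ is a move with fresh bound variables. \emph{Reductions} are $(S,\omega)\to(S',\omega)$ when $S\xto\eps S'$, and $(S,\omega)\to(S',\omega')$ when $S\xto mS'$ and $\omega\xto m\omega'$.

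\begin{defi}
A configuration $(S,\omega)$, or just $S$, is \emph{successful} when some term in $S$ has a summand $\tick$. A configuration is \emph{safe} when every configuration reachable from it can reach a successful one.

A \emph{test} for processes over $\Gamma$ is a pair $(T,\omega)$ of a test term and a world over some $\Delta\supseteq\Gamma$. A process $P$ \emph{passes} it when $(\{P,T\},\omega)$ is safe. We write $P\sqsubseteq Q$ when $Q$ passes every test that $P$ passes, and $\simeq$ for the induced equivalence.
\end{defi}

\begin{rem}
For the synchronous $\pi$-calculus, a world is a substitution, and this is the definition of~\cite{EHS}. Forks and name creations take silent steps, as they do there. In the usual presentation these steps are structural congruences, or $\tau$-steps when $\nu$ guards one of several summands, so safety is the same.
\end{rem}

\begin{rem}
As in~\cite{RV}, only tests may tick. This is necessary for a compositional model: $\tau.\tick+\tau.0$ and $0$ pass the same tests, but their replications do not.
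\end{rem}

\section{From plays to failures}\label{sec:fail}

\subsection{Plays}

A \emph{play} over $\Gamma$ is a finite sequence of moves, each of which binds fresh variables, and whose free variables are in $\Gamma$ or bound by earlier moves. Plays are identified up to renaming of bound variables. When we combine plays, we keep their bound variables apart, and outside the domain of the initial world. We write $\omega\xto s\omega'$ and $S\To sS'$ for sequences of transitions labelled by a play $s$, ignoring $\eps$-transitions. A set $X$ of plays is \emph{live} in $\omega$ when $\omega\xto s\omega'$ for some $s\in X$ and some $\omega'$.

\begin{defi}
A play $s'$ \emph{refines} $s$, written $s'\preceq s$, when it is obtained by replacing each move of $s$ with a sequence of moves which partition it. Let $\dn s$ be the set of refinements of $s$.

A \emph{merge} of $s$ and $t$ is an interleaving of $s$ and $t$ in which a move of $s$ and a move of $t$ may also be played together, provided their multiset sum is a move. Let $s\mg t$ be the set of merges. We extend $\mg$ to sets of plays by union.
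\end{defi}

The following facts are immediate from the definitions, given that non-empty parts of moves are moves.
\begin{itemize}
\item[(M1)] Merging is commutative and associative.
\item[(M2)] A refinement of a merge of $s$ and $t$ is a merge of refinements of $s$ and $t$.
\item[(M3)] We have $r_1r_2\in s\mg t$ iff $r_1\in s_1\mg t_1$ and $r_2\in s_2\mg t_2$ for some factorisations $s=s_1s_2$ and $t=t_1t_2$.
\end{itemize}

\begin{defi}
A \emph{language} over $\Gamma$ is a set of plays over $\Gamma$ which is closed under refinement and, in the finitary regime, recursively enumerable.
\end{defi}

For a language $V$, let $\Pre(V)$ consist of $\eps$ and all prefixes of plays in $V$. Let $u^{-1}V=\{v\mid uv\in V\}$, a language over $\Gamma\cup\bv(u)$. By (M2), languages are closed under $\mg$.

\subsection{Behaviours}

A \emph{future} over $\Gamma$ is a pair $(s,K)$ of a play $s$ over $\Gamma$ and a language $K$ over $\Gamma\cup\bv(s)$. The binders of $s$ scope over $K$.

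\begin{defi}
A \emph{behaviour} over $\Gamma$ is a set $B$ of futures such that, for all $(s,K)\in B$:
\begin{itemize}
\item[(B1)] if $s'\preceq s$, then $(s',K)\in B$;
\item[(B2)] if $u\in\Pre(K)$, then $(su,K')\in B$ for some $K'\subseteq u^{-1}K$.
\end{itemize}
It is a \emph{process behaviour} when, furthermore, all its languages and the set $L(B)=\{s\mid (s,K)\in B\text{ for some }K\}$ are non-empty and closed under prefixes.
\end{defi}

In a process behaviour, $(s,K)\in B$ implies $sK\subseteq L(B)$, by (B2).

Let $L(S)$ be the set of plays $s$ such that $S\To sS'$ for some $S'$, and $W(S)$ the set of those for which $S'$ may be chosen successful. For a process $P$ and a test term $T$, put
\[\Fut(P)=\{(s,L(S))\mid P\To sS\},\qquad \Win(T)=\{(t,W(S))\mid T\To tS\}.\]
The guards of a move belong to distinct terms, so $S\To sS'$ and $s'\preceq s$ imply $S\To{s'}S'$. In the finitary regime, symbolic transitions are computable. Thus $L(S)$ and $W(S)$ are languages and (B1) holds. For (B2), follow $u$ from $S$. Hence $\Win(T)$ is a behaviour and $\Fut(P)$ is a process behaviour.

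\begin{lem}\label{lem:merge}
If $B$ and $C$ are behaviours (resp.\ process behaviours), then so is
\[B\mg C=\{(r,K\mg V)\mid (s,K)\in B,\ (t,V)\in C,\ r\in s\mg t\}.\]
This operation is commutative and associative.
\end{lem}
\begin{proof}
(B1) follows from (M2). For (B2), the case $u=\eps$ is trivial. Otherwise, by (M3), $u\in u_1\mg u_2$ with $u_1\in\Pre(K)$ and $u_2\in\Pre(V)$. Take $(su_1,K')\in B$ and $(tu_2,V')\in C$ as in (B2). By (M3), $(ru,K'\mg V')\in B\mg C$ and $u(K'\mg V')\subseteq K\mg V$. Closure under prefixes also follows from (M3), and the last claim from (M1).
\end{proof}

\begin{defi}
For sets of futures $B$ and $C$ over the domain of $\omega$, let $B\perp_\omega C$ mean that $X$ is live in $\omega'$ whenever $(r,X)\in B\mg C$ and $\omega\xto r\omega'$.

For process behaviours over $\Gamma$, let $B\sqsubseteq B'$ mean that $B\perp_\omega C$ implies $B'\perp_\omega C$, for all worlds $\omega$ and behaviours $C$ over any $\Delta\supseteq\Gamma$. We again write $\simeq$ for the induced equivalence.
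\end{defi}

\begin{lem}\label{lem:adequacy}
$P$ passes $(T,\omega)$ iff $\Fut(P)\perp_\omega\Win(T)$.
\end{lem}
\begin{proof}
The transition sequences of a sum of two multisets are the merges of transition sequences of its two parts. So the configurations reachable from $(\{P,T\},\omega)$ are the $(S+S',\omega')$ with $P\To sS$, $T\To tS'$, $r\in s\mg t$ and $\omega\xto r\omega'$. For the same reason, and because $S$ does not contain $\tick$, such a configuration can reach success iff $L(S)\mg W(S')$ is live in $\omega'$.
\end{proof}

\subsection{Failures}

\begin{defi}
Let $B$ be a process behaviour over $\Gamma$, $\omega$ a world over $\Delta\supseteq\Gamma$, and $(t,V)$ a future over $\Delta$.
\begin{itemize}
\item A \emph{response} of $B$ to $t$ is a pair $(K,\omega')$ such that $(s,K)\in B$ and $\omega\xto r\omega'$ for some $s$ and some $r\in s\mg\dn t$.
\item $(t,V)$ is a \emph{refusal} when $B$ has a response $(K,\omega')$ to $t$ such that $K\mg V$ is not live in $\omega'$.
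\item $(t,V)$ is a \emph{failure} when $(tu,u^{-1}V)$ is a refusal for some $u\in\Pre(V)$.
\end{itemize}
We denote the sets of refusals and failures by $\Rf_\omega(B)\subseteq\Fail_\omega(B)$. Those of a process $P$ are those of $\Fut(P)$.
\end{defi}

To each future $(t,V)$ we associate
\[C_{t,V}=\{(r,u^{-1}V)\mid u\in\Pre(V),\ r\preceq tu\}.\]
This is a behaviour: if $u'\in\Pre(u^{-1}V)$, then $uu'\in\Pre(V)$ and $ru'\preceq tuu'$. Unfolding the definitions gives
\begin{equation}\label{eq:canon}
B\perp_\omega C_{t,V}\quad\text{iff}\quad(t,V)\notin\Fail_\omega(B).
\end{equation}

\begin{prop}\label{prop:fail}
For process behaviours $B$ and $B'$ over $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(a)] $B\sqsubseteq B'$;
\item[(b)] $\Fail_\omega(B')\subseteq\Fail_\omega(B)$ for all $\omega$;
\item[(c)] $\Rf_\omega(B')\subseteq\Fail_\omega(B)$ for all $\omega$.
\end{itemize}
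\end{prop}
\begin{proof}
By \eqref{eq:canon}, (a) implies (b), which clearly implies (c).

Assume (c) and $B'\not\perp_\omega C$. Then some $(t,V)\in C$ is a refusal of $B'$, hence a failure of $B$. So there are $u\in\Pre(V)$, $t'\preceq tu$, $(s,K)\in B$, $r\in s\mg t'$ and $\omega\xto r\omega'$ such that $K\mg u^{-1}V$ is not live in $\omega'$. By (B2) and then (B1), $(t',V')\in C$ for some $V'\subseteq u^{-1}V$. The future $(r,K\mg V')$ shows that $B\not\perp_\omega C$.
\end{proof}

In the infinitary regime, the quantification over $V$ can be replaced with an induction. Given a response $(K,\omega')$ of $B'$ to $t$ in $\omega$, let $V_0$ be the set of plays $v$ over $\Delta\cup\bv(t)$ such that $K\mg\dn v$ is not live in $\omega'$. Put
\[V_{\beta+1}=\{v\in V_\beta\mid (tu,u^{-1}V_\beta)\notin\Rf_\omega(B)\text{ for all }u\in\Pre(\dn v)\},\]
and take intersections at limit ordinals. All the $V_\beta$ are languages.

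\begin{prop}\label{prop:iter}
In the infinitary regime, $B\sqsubseteq B'$ iff, for all $\omega$, $t$ and responses of $B'$ to $t$, $B$ has a response to $t$ and some $V_\beta$ is empty.
\end{prop}
\begin{proof}
The refusals witnessed by the given response are the $(t,V)$ with $V\subseteq V_0$. Let $V_\infty$ be the eventual value of the sequence. If $B$ has no response to $t$, then $(t,\emptyset)$ is not a failure of $B$. If $V_\infty\neq\emptyset$, then $(t,V_\infty)$ is not one either, as the sequence is stationary at $V_\infty$.

Conversely, suppose that $V\subseteq V_0$ and $(t,V)\notin\Fail_\omega(B)$. Refusals are stable under shrinking their language, so $V\subseteq V_\beta$ implies $V\subseteq V_{\beta+1}$. Hence $V\subseteq V_\infty$. If $V_\infty$ is empty, then so is $V$, and $B$ has no response to $t$. We conclude by Proposition~\ref{prop:fail}.
\end{proof}

\subsection{The case of the $\pi$-calculus}

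For the synchronous $\pi$-calculus, responses can be read off the usual early transition system. A state is a process $P$ together with a map $\rho$ from the observer's variables to names. There are four kinds of moves. Allowing silent steps of $P$ throughout, $(P,\rho)$ responds
\begin{itemize}
\item to $\nu y$, by mapping $y$ to a fresh name;
\item to $\bar xy$, by receiving $\rho(y)$ on $\rho(x)$;
\item to $x(z)$, by sending some free or bound name on $\rho(x)$, which becomes $\rho(z)$;
\item to $\{\bar xy,\ x'(z)\}$, by responding to the two guards in either order, or, if $\rho(x)=\rho(x')$, by mapping $z$ to $\rho(y)$.
\end{itemize}
Indeed, each move of a merge accepted by the world is made by the process alone, by the observer alone, or by one guard of each. A pair $(t,V)$ is a refusal when some state reached by responding to $t$ responds to no play in $V$. The following examples use Theorem~\ref{thm:main}(1).

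\begin{exa}\label{ex:select}
We have $\bar ab+\bar ac\simeq\tau.\bar ab+\tau.\bar ac$, although only the latter may refuse the label $\bar ac$. The only refusals in question come from the states $\bar ab$ and $\bar ac$. Suppose that $\bar ab$ refuses $V$ and $\bar ab+\bar ac$ does not. Then the sum responds to some play in $V$ by sending $c$. A refinement of this play has a prefix $u$ ending with the corresponding input. The sum may send $b$ there instead, and then refuses $u^{-1}V$.
\end{exa}

\begin{exa}\label{ex:equator}
The processes $\nu c.\bar ac.\bar ac$ and $\nu c.\nu d.\bar ac.\bar ad$ respond to the same sequences of single guards, but only the first responds to $a(x)\,a(y)\,\{\bar xa,\ y(z)\}$. Now add the equator $E(c,d)={!c(x).\bar dx}\mid{!d(x).\bar cx}$ of~\cite{HY}. Then
\[\nu c.(\bar ac.\bar ac\mid E(c,c))\ \simeq\ \nu c.\nu d.(\bar ac.\bar ad\mid E(c,d)),\]
although their ordinary traces differ. Indeed, relate each state on the right to its image under $d\mapsto c$. Responses are preserved by this map. Conversely, a communication enabled by the identification is simulated by passing the message through the equator. For a communication of the observer with itself, this is a response to $\{\bar xy,\ x'(z)\}$ in two steps. So both sides have the same refusals.
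\end{exa}

\section{The model}\label{sec:model}

\subsection{Closed behaviours}

Process behaviours are closed under non-empty unions, and the refusals of a union are those of its members. This justifies:

\begin{defi}
The \emph{closure} $\cl(B)$ of a process behaviour $B$ is the largest process behaviour whose refusals, in each world, are failures of $B$. Let $\D_\Gamma$ be the set of process behaviours $B$ over $\Gamma$ with $\cl(B)=B$, and let $\sem P=\cl(\Fut(P))$.
\end{defi}

We have $B\subseteq\cl(B)$, hence $\cl(B)\sqsubseteq B$. The converse holds by Proposition~\ref{prop:fail}. By the same proposition, $\cl$ is idempotent and
\begin{equation}\label{eq:cl}
\cl(B)\simeq B,\qquad\qquad B\sqsubseteq B'\quad\text{iff}\quad\cl(B')\subseteq\cl(B).
\end{equation}
In particular, a closed behaviour is determined by its failures.

\subsection{Operations}

We already have $\mg$. For a map $\theta\colon\Gamma\to\Gamma'$, let $B\theta$ be obtained by substituting the free variables in all futures. Reading a guard as a play of length one and $\tau$ as the empty play, let
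\[\textstyle\sum_i\alpha_i.B_i=\bigcup_i\{(\alpha_is,K)\mid(s,K)\in B_i\}\ \cup\ \big\{(\eps,\{\eps\}\cup\bigcup_i\alpha_iK_i)\ \big|\ (\eps,K_i)\in B_i\text{ for all }i\big\}.\]
Both constructions yield process behaviours, since (B1) and (B2) are inherited from the arguments. Substitution commutes with sums and with $\mg$. Furthermore,
\begin{equation}\label{eq:L}
L(B\mg B')=L(B)\mg L(B'),\quad L(B\theta)=L(B)\theta,\quad \textstyle L(\sum_i\alpha_i.B_i)=\{\eps\}\cup\bigcup_i\alpha_iL(B_i),
\end{equation}
and the same equations hold for the sets $L(P)$ of plays of processes.

\begin{lem}\label{lem:sum}
Let $B_i\sqsubseteq B_i'$ for all $i$. Let $A$ be a process behaviour containing $(\alpha_is,K)$ for all $i$ and $(s,K)\in B_i$, and containing some $(\eps,K_0)$ where each non-empty play in $K_0$ has some $\alpha_i$ as a prefix. Then $A\sqsubseteq\sum_i\alpha_i.B_i'$.
\end{lem}
\begin{proof}
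Assume $A\perp_\omega C$. For any play $t$, the set $t^{-1}C=\{(t',V)\mid(tt',V)\in C\}$ is a behaviour. If $r\in\alpha_i\mg t$ and $\omega\xto r\omega_1$, then $B_i\perp_{\omega_1}t^{-1}C$ by (M3) and the hypothesis on $A$. Therefore
\begin{equation}\label{eq:res}
B_i'\perp_{\omega_1}t^{-1}C.
\end{equation}
This deals with the futures $(\alpha_is,K)$ of the sum: cut the given merge just after $\alpha_i$, or at the beginning if $\alpha_i=\tau$.

Now consider a future $(\eps,K')$ with $K'=\{\eps\}\cup\bigcup_i\alpha_iK_i'$ and $(\eps,K_i')\in B_i'$. Let $(t,V)\in C$ and $\omega\xto t\omega'$. Since $A\perp_\omega C$, some $w\in u\mg v$ with $u\in K_0$ and $v\in V$ can be played from $\omega'$. If $u=\eps$, then $w\in K'\mg V$ and we are done.

Otherwise, $w$ has a prefix $w_1\in\alpha_i\mg v_1$, for some $i$ and some prefix $v_1$ of $v$. Let $\omega'\xto{w_1}\omega_1$. By (B2), $(tv_1,V')\in C$ for some $V'\subseteq v_1^{-1}V$. As $tw_1\in\alpha_i\mg tv_1$, \eqref{eq:res} shows that some $w_2\in K_i'\mg V'$ can be played from $\omega_1$. Then $w_1w_2\in K'\mg V$ can be played from $\omega'$.
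\end{proof}

\begin{prop}\label{prop:comp}
Sums, $\mg$ and substitution are monotone for $\sqsubseteq$. Moreover,
\[\sem{P\mid Q}=\cl(\sem P\mg\sem Q),\qquad\sem{P\theta}=\cl(\sem P\theta),\qquad\textstyle\sem{\sum_i\alpha_i.P_i}=\cl(\sum_i\alpha_i.\sem{P_i}).\]
\end{prop}
\begin{proof}
For sums, monotonicity is a case of Lemma~\ref{lem:sum}. For $\mg$, by Lemma~\ref{lem:merge}, $B'\mg C$ is a behaviour, and $(B\mg B')\perp_\omega C$ iff $B\perp_\omega(B'\mg C)$.

For substitution, rename $\Gamma$ apart from the domain of $\omega$. Let $\omega^\theta$ extend $\omega$ by giving each $x\in\Gamma$ the value of $\theta(x)$. The transitions of $\omega^\theta$ along a play $r$ correspond exactly to those of $\omega$ along $r\theta$. So $B\theta\perp_\omega C$ iff $B\perp_{\omega^\theta}C$, which gives monotonicity.

By definition of symbolic transitions, $\Fut(P\mid Q)=\Fut(P)\mg\Fut(Q)$ and $\Fut(P\theta)=\Fut(P)\theta$. Finally, $A=\Fut(\sum_i\alpha_i.P_i)$ is included in $A'=\sum_i\alpha_i.\Fut(P_i)$, so $A'\sqsubseteq A$, while $A\sqsubseteq A'$ by Lemma~\ref{lem:sum}. The three equations follow by monotonicity and \eqref{eq:cl}.
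\end{proof}

\subsection{Recursion}

Consider a system $A_j(\vec x_j)=E_j$ with solution $R=(R_j)_j$. For a tuple $e$ of process behaviours, let $E[e]$ be the behaviour obtained by interpreting each call $A_k(\vec y)$ as the corresponding substitution instance of $e_k$, and the constructors of $E$ by the above operations. Let $\Phi(e)=(E_j[e])_j$. Applying $\cl$ to each component gives a monotone map $\bar\Phi$ from $\prod_j\D_{\vec x_j}$ to itself.

\begin{exa}\label{ex:lfp}
For the equation $A(a)=\tau.A(a)$, both $\sem0$ and $\sem{\bar aa}$ are fixed points. The solution denotes $\sem0$, which is not included in $\sem{\bar aa}$, as the test $a(x).\tick$ shows.
\end{exa}

For a set $X$ of plays over $\Gamma$, its \emph{traces} $\Tr_\omega(X)$ are the plays $t$ over the domain of $\omega$ such that $X\mg\dn t$ is live in $\omega$. Write $X\lesssim Y$ when $\Tr_\omega(X)\subseteq\Tr_\omega(Y)$ for all $\omega$. We have $t\in\Tr_\omega(L(B))$ iff $(t,\emptyset)\in\Fail_\omega(B)$. So equivalent process behaviours have the same traces.

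\begin{lem}\label{lem:may}
Consider sets of plays closed under refinement.
\begin{enumerate}
\item If $X\lesssim Y$ and $X\mg V$ is live in $\omega$, then so is $Y\mg V$.
\item The three operations on sets of plays in \eqref{eq:L} are monotone for $\lesssim$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), some $v\in V$ is a trace of $X$, hence of $Y$, and $\dn v\subseteq V$. For (2), monotonicity of $-\mg Z$ is (1) with $V=Z\mg\dn t$. Substitution is treated using $\omega^\theta$ as above. Traces commute with unions. Finally, a play of $\alpha X\mg\dn t$ factors as $w_1w_2$, with $w_1\in\alpha\mg t_1$, $w_2\in X\mg t_2$ and $t_1t_2\preceq t$. In the world reached after $w_1$, we replace $w_2$ with a play of $Y\mg\dn t_2$.
\end{proof}

\begin{defi}
A fixed point $d$ of $\bar\Phi$ is \emph{lexicographically least} when, for each fixed point $e$:
\begin{itemize}
\item[(i)] $L(d_j)\lesssim L(e_j)$ for all $j$;
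\item[(ii)] if also $L(e_j)\lesssim L(d_j)$ for all $j$, then $d_j\subseteq e_j$ for all $j$.
\end{itemize}
\end{defi}

There is clearly at most one such fixed point.

\begin{thm}\label{thm:rec}
The tuple $(\sem{R_j})_j$ is the lexicographically least fixed point of $\bar\Phi$.
\end{thm}

We start with a lemma. The \emph{depth} of a call is the number of sums and parallel compositions above it, and $E[R]$ is the process obtained by replacing calls with instances of $R$.

\begin{lem}\label{lem:unfold}
Let $e$ be a tuple of process behaviours, and let all calls in $E$ have depth at least $k$. If $E[R]\To sS$ in at most $k$ symbolic transitions, then $(s,K)\in E[e]$ for some $K$. If $L(e_j)\lesssim L(R_j)$ for all $j$, we may take $K\lesssim L(S)$.
\end{lem}
\begin{proof}
By induction on $k$. If no transition is made, then $s=\eps$ and we take any $(\eps,K)\in E[e]$. Under the additional hypothesis, $K\subseteq L(E[e])\lesssim L(E[R])$, by \eqref{eq:L} and Lemma~\ref{lem:may}.

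Otherwise $k>0$, so $E$ is not a call. If $E$ is a sum, the first transition selects a summand, to whose continuation we apply the induction hypothesis. If $E=E'\mid E''$, the first transition is the fork. Then $S=S'+S''$ and $s\in s'\mg s''$, where $E'[R]\To{s'}S'$ and $E''[R]\To{s''}S''$ in at most $k-1$ transitions each. We merge the two futures given by the induction hypothesis, and use Lemma~\ref{lem:may}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
The tuple is a fixed point by Proposition~\ref{prop:comp}. Let $e$ be any fixed point. By \eqref{eq:cl} and monotonicity, $e_j\simeq\Phi^n(e)_j$ for all $n$ and $j$. Furthermore, $\Phi^n(e)_j=E^n_j[e]$, where $E^n_j$ is the $n$-fold unfolding of $A_j$. Its calls have depth at least $n$, and $E_j^n[R]=R_j$.

By Lemma~\ref{lem:unfold}, each play of $R_j$ lies in some $L(\Phi^n(e)_j)$, which has the same traces as $L(e_j)$. This proves (i).

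Under the hypothesis of (ii), let $e_j\perp_\omega C$ and $R_j\To sS$. For some $n$, the lemma gives $(s,K)\in\Phi^n(e)_j$ with $K\lesssim L(S)$, and we have $\Phi^n(e)_j\perp_\omega C$. So, whenever $(t,V)\in C$, $r\in s\mg t$ and $\omega\xto r\omega'$, the set $K\mg V$ is live in $\omega'$. By Lemma~\ref{lem:may}(1), so is $L(S)\mg V$. Hence $e_j\sqsubseteq\Fut(R_j)$, i.e., $\sem{R_j}\subseteq e_j$.
\end{proof}

Every infinite term solves a system, with one equation for each subterm. So, in both regimes, Proposition~\ref{prop:comp} and Theorem~\ref{thm:rec} determine $\sem-$ without reference to transitions.

\section{Machines and full abstraction}\label{sec:main}

\subsection{Machines}

A machine is a sequential program which offers the guards of one move at a time, and then learns which of them have fired.

\begin{defi}
A \emph{machine} $M$ over $\Delta$ has countably many states $p$, each with a list $\Delta_p$ of variables, and an initial state with list $\Delta$. Each state $p$ has countably many \emph{instructions}, of the following forms:
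\begin{itemize}
\item $\s{win}$;
\item $\s{jump}(p')$, where $\Delta_{p'}=\Delta_p$;
\item $\s{probe}(\alpha_1,\dots,\alpha_k;(p_I)_{I\subseteq\{1,\dots,k\}})$, where $m=\{\alpha_1,\dots,\alpha_k\}$ is a move over $\Delta_p$. Writing $m_I$ for its part indexed by $I$, the list of the \emph{outcome} $p_I$ is $\Delta_p$ followed by $\bv(m_I)$, and $p_\emptyset=p$.
\end{itemize}
In the finitary regime, states are coded by integers, arguments of guards by their positions in $\Delta_p$, and the set of pairs of a state and one of its instructions must be recursively enumerable.
\end{defi}

Each machine draws its bound variables from a reserve of its own. A jump gives an edge $p\xto\eps p'$, and a probe gives edges $p\xto{m_I}p_I$ for $I\neq\emptyset$. We write $p\To tp'$ when $t$ \emph{refines} the label of some path from $p$ to $p'$. A state is \emph{successful} when it has the instruction $\s{win}$. We then define $L(p)$, $W(p)$, $\Fut(M)$ and $\Win(M)$ as we did for terms.

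A \emph{mixed configuration} $(S,p_1,\dots,p_n,\omega)$ contains, besides terms and a world, one state of each of $n$ machines. It \emph{reaches} $(S',p_1',\dots,p_n',\omega')$ when
\[S\To sS',\qquad p_i\To{t_i}p_i'\text{ for all }i,\qquad\text{and}\qquad\omega\xto r\omega'\text{ for some }r\in s\mg t_1\mg\cdots\mg t_n.\]
It is successful when $S$ or some $p_i$ is, and safety is defined as before. When a process or a machine without $\s{win}$ is run against a machine, safety thus amounts to $\Fut(-)\perp_\omega\Win(-)$, as in Lemma~\ref{lem:adequacy}.

\begin{prop}\label{prop:real}
To each machine $M$ over $\Delta$ one can associate a term $T_M$ over $\Delta$, in the given regime, which contains $\tick$ only if $M$ uses $\s{win}$, such that the following holds. If $M_1,\dots,M_n$ have initial states $p_1,\dots,p_n$, then $(S,p_1,\dots,p_n,\omega)$ is safe iff $(S+\{T_{M_1},\dots,T_{M_n}\},\omega)$ is.
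\end{prop}

The proof is given in Section~\ref{sec:real}.

\subsection{Main result}

\begin{lem}\label{lem:test}
For each future $(t,V)$, there is a machine $M_{t,V}$ such that, for all $\omega$ and all sets of futures $B$, we have $B\perp_\omega\Win(M_{t,V})$ iff $B\perp_\omega C_{t,V}$.
\end{lem}
\begin{proof}
Let $t=m_1\cdots m_n$. The machine has a state $[u]$ for each $u\in\Pre(V)$, with any choice of bound variables in its reserve. This state has the instruction $\s{win}$ iff $u\in V$. For each move $m$ such that $um\in\Pre(V)$, it has a probe on $m$ with outcomes $[um_I]$. These states exist because $V$ is closed under refinement. Clearly $W([u])=u^{-1}V$.

We add states $q_0,\dots,q_{n-1}$, put $q_n=[\eps]$, and start from $q_0$. For $i<n$, the state $q_i$ has the instruction $\s{win}$ and a probe on $m_{i+1}$. The full outcome is $q_{i+1}$, and the other non-empty outcomes are states whose only instruction is $\s{win}$. In the finitary regime, the instructions are recursively enumerable because $V$ is.

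Now $\Win(M_{t,V})$ consists of $C_{t,V}$ and of futures whose language contains $\eps$. The latter do not affect orthogonality, provided every language of $B$ contains $\eps$. To be precise, we use the lemma, and claim it, only for such $B$; they include all process behaviours and all sets $\Fut(M)$.
\end{proof}

Let $T_{t,V}$ be the term associated to $M_{t,V}$. By Proposition~\ref{prop:real}, Lemma~\ref{lem:test} and \eqref{eq:canon}, for every process $P$,
\begin{equation}\label{eq:def}
P\text{ passes }(T_{t,V},\omega)\quad\text{iff}\quad(t,V)\notin\Fail_\omega(\Fut(P)).
\end{equation}

\begin{defi}
A behaviour is \emph{enumerable} when it is countable and, in the finitary regime, its futures are listed by a recursively enumerable set of pairs of a play and an index for a language.
\end{defi}

\begin{lem}\label{lem:univ}
Every enumerable process behaviour $B$ is equivalent to $\Fut(P)$ for some process $P$.
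\end{lem}
\begin{proof}
We define a machine $M$ without $\s{win}$. It has states $[s]$ for $s\in L(B)$, and $[s,K,u]$ for $(s,K)\in B$ and $u\in K$. It starts from $[\eps]$. The state $[s]$ has a probe on $m$ with outcomes $[sm_I]$ whenever $sm\in L(B)$, and a jump to $[s,K,\eps]$ whenever $(s,K)\in B$. The state $[s,K,u]$ has a probe on $m$ with outcomes $[s,K,um_I]$ whenever $um\in K$. The outcomes exist because $L(B)$ and $K$ are closed under refinements and prefixes. In the finitary regime we represent $K$ by its index, and the instructions are recursively enumerable.

We have $L([s])=s^{-1}L(B)$ and $L([s,K,u])=u^{-1}K$. So $B\subseteq\Fut(M)$. By (B1) and (B2), for each $(r,X)\in\Fut(M)$ there is $(r,X')\in B$ with $X'\subseteq X$. Hence $B$ and $\Fut(M)$ are orthogonal to the same sets of futures.

Let $P=T_M$. By Proposition~\ref{prop:real} for the two machines $M$ and $M_{t,V}$, the process $P$ passes $(T_{t,V},\omega)$ iff $\Fut(M)\perp_\omega\Win(M_{t,V})$. By the above, Lemma~\ref{lem:test} and \eqref{eq:canon}, this holds iff $(t,V)\notin\Fail_\omega(B)$. Comparing with \eqref{eq:def}, we see that $B$ and $\Fut(P)$ have the same failures.
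\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Fut(P)\sqsubseteq\Fut(Q)$, then $P\sqsubseteq Q$ by Lemma~\ref{lem:adequacy}. If $P\sqsubseteq Q$, then by \eqref{eq:def} every failure of $Q$ is a failure of $P$. Together with Proposition~\ref{prop:fail} and \eqref{eq:cl}, this proves (1). Part (2) is Proposition~\ref{prop:comp}, and part (3) is Theorem~\ref{thm:rec}. For (4), $\Fut(P)$ is enumerable, by listing the symbolic transition sequences of $P$. The converse is Lemma~\ref{lem:univ}.
\end{proof}

\begin{cor}
If the solution of each of two systems of equations solves the other up to $\simeq$, then the two solutions are fair testing equivalent. In particular, $P\simeq Q$ implies ${!P}\simeq{!Q}$.
\end{cor}
\begin{proof}
Both tuples of denotations are fixed points of both operations. By Theorem~\ref{thm:rec}, they have the same traces, and then each is included in the other. For replication, add $A=P\mid A$, resp.\ $A=Q\mid A$, to a system defining $P$ and $Q$.
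\end{proof}

The main theorem of~\cite{EHS} states in particular that their interpretation of infinite $\pi$-terms as innocent strategies preserves and reflects fair testing equivalence. We may now describe the resulting quotient.

\begin{cor}
The semantic fair testing classes of strategies interpreting tick-free $\pi$-terms over $\Gamma$ in~\cite{EHS} are in bijection with the closures of countable process behaviours over $\Gamma$.
\end{cor}

\section{Machines as processes}\label{sec:real}

It remains to prove Proposition~\ref{prop:real}. The term $T_M$ has two kinds of guards. Its \emph{data guards} are the guards $\alpha_i$ of probes. Its \emph{control guards} create \emph{control channels} and communicate on them.

\subsection{The translation}

On control channels we send tuples, by the following handshake in the style of~\cite{HT}. It works for synchronous and asynchronous rules alike:
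\begin{align*}
\bar c\langle z_1,\dots,z_n\rangle&=\nu d.\,\bar cd.\,d(e_1).\bar e_1z_1.\cdots.d(e_n).\bar e_nz_n.0,\\
c(z_1,\dots,z_n).P&=c(d).\,\nu e_1.\bar de_1.e_1(z_1).\cdots.\nu e_n.\bar de_n.e_n(z_n).P.
\end{align*}

\subsubsection*{Instructions}
Let $T_p$ stand for the code which runs the machine from state $p$. The code of $\s{win}$ at $p$ is $\tick+\tau.T_p$. That of $\s{jump}(p')$ is $\tau.T_{p'}$. For a probe, let $\vec y_i$ be the variables bound by $\alpha_i$. Its code is
\[\nu c_1.\nu d_1.\cdots\nu c_k.\nu d_k.\,(G_1\mid\cdots\mid G_k\mid H_1^\emptyset),\]
where
\[G_i=\alpha_i.\bar c_i\langle\vec y_i\rangle+\tau.\bar d_i\langle\rangle,\qquad H_i^I=c_i(\vec y_i).H_{i+1}^{I\cup\{i\}}+d_i().H_{i+1}^I,\qquad H_{k+1}^I=T_{p_I}.\]
Thus each guard is offered by its own agent, which may give up at any time. The machine resumes once all agents have reported.

\subsubsection*{The infinitary regime}
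Add the instruction $\s{jump}(p)$ to each state $p$, which changes nothing. List the instructions of $p$ as $\iota_0,\iota_1,\dots$, with repetitions if necessary. We define, corecursively, $T_p=N_{p,0}$, where
\[N_{p,j}=\tau.(\text{code of }\iota_j)+\tau.N_{p,j+1}.\]
Then $T_M$ is $T_p$ for the initial state $p$.

\subsubsection*{The finitary regime}
Here $T_M$ is an interpreter, which uses stacks. A stack cell sits at a control channel $l$. It holds a tag $j$ in a fixed set $\{1,\dots,h\}$, a list $\vec v$ of zero or one values according to the tag, and the channel $l'$ of the next cell. It is the term
\[l(c_1,\dots,c_h).\bar c_j\langle\vec v,l'\rangle.\]
To push, one creates a control channel and forks a cell there. To pop, one sends $h$ fresh control channels to the top cell, and waits on all of them in a sum. One tag marks the bottom. With a fixed number of stacks, finitely many equations can thus run a given Turing machine on the tags. They can also maintain a list of values, appending to it, and reading its $i$th entry by moving cells to a spare stack and back. Each stack operation terminates, and its result does not depend on scheduling.

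The interpreter first stores the code of the initial state and the values of $\Delta$. We let $T_p$ mean the head of its main loop, when the stacks hold the code of $p$ and the values of $\Delta_p$. The loop proceeds as follows.
\begin{enumerate}
\item It chooses an integer $j$, by repeated silent choices between incrementing and stopping.
\item It runs the enumeration of instructions for $j$ steps. Unless the last step outputs an instruction of $p$, it returns to $T_p$.
\item It branches on the kind of instruction and, for a probe, on its list of guard symbols. There are finitely many cases. It reads the arguments of the guards into variables, of which a bounded number suffice.
\item It runs the above code for the instruction. Before returning to the head of the loop, it records the new state and appends any reported values to the list.
\end{enumerate}
This is a finite system of equations. We omit the branch for $\s{win}$ if $M$ does not use it.

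\subsection{Correctness}

Call a name a \emph{control name} when it was created by a control guard, and call $\s{msg}(a,b)$ a \emph{control message} when $a$ is a control name. We count the guards of $S$ among data guards.

\begin{lem}\label{lem:private}
In any run from $(S+\{T_{M_1},\dots,T_{M_n}\},\omega)$, no control name is an argument or result of a data guard, or occurs in a token other than a control message. An interaction involving a control guard or consuming a control message is basic and involves no data guard.
\end{lem}
\begin{proof}
By induction on the run. Assume the first claim so far, and consider an interaction involving a control guard or consuming a control message. If it involves $\s{new}$, it is basic and has no other event, by (R2). Otherwise it involves an input, output or message on a control name $c$. Were it not basic, (R2) would make $c$ an argument of a guard which is neither an input nor an output, hence of a data guard, a contradiction. So it is basic. All its guards then have subject $c$, and are control guards. By construction, control communications deliver to the variables used by data guards only values of $\Delta$ and results of data guards.

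Any other interaction has only data guards and consumes no control message. So none of its old names is a control name, and its new names are fresh. In both cases the first claim is preserved.
\end{proof}

Call a reduction \emph{private} when it is a silent step in the code of some machine, or fires control guards. By the lemma, the private steps of one machine cannot be disturbed by $S$ or by another machine, as these never learn its control names. They leave $S$ and all tokens except control messages unchanged.

A machine's code is \emph{at rest} in $p$ when it is at $T_p$, ignoring terminated agents. We also regard $T_M$ as being at rest in the initial state. At rest, it has no pending control message. A configuration $\kappa$ is at rest when all machines are. Forgetting the control names and the machines' auxiliary variables then yields a mixed configuration $|\kappa|$.

\begin{lem}\label{lem:rest}
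Among the configurations reachable from the initial one, the following hold.
\begin{itemize}
\item[(a)] Every configuration reaches one at rest by private steps. If the former is successful, the latter, say $\kappa$, may be chosen with $|\kappa|$ successful.
\item[(b)] If $\kappa$ is at rest and $|\kappa|$ is successful, then $\kappa$ reaches a successful configuration.
\item[(c)] If $\kappa$ reaches $\kappa'$ and both are at rest, then $|\kappa|$ reaches $|\kappa'|$.
\item[(d)] If $\kappa$ is at rest and $|\kappa|$ reaches $X$, then $\kappa$ reaches some $\kappa'$ at rest with $|\kappa'|=X$, up to a permutation of names.
\end{itemize}
\end{lem}
\begin{proof}
(a) Finish choosing an instruction, let each $G_i$ which has not yet moved take its $\tau$-branch, and complete the control communications. A summand $\tick$ in $S$ is unaffected. A summand $\tick$ in a machine's code comes from $\s{win}$ at some state $p$, and its $\tau$-branch returns to $T_p$.

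(b) Either $S$ is successful, or some machine may privately select $\s{win}$.

(c) Between two consecutive moments at which a given machine is at rest, it executes at most one instruction. Only probes fire data guards. Let $I$ be the set of those $i$ for which $G_i$ fires $\alpha_i$. Each of these guards fires once. Grouped by the reductions in which they fire, they form a refinement of $m_I$, or the empty play if $I=\emptyset$. The next state is $p_I$, and it holds the values bound by these guards. So the data guards fired by each machine during the whole run form a play $t$ with $p\To tp'$. By Lemma~\ref{lem:private}, the non-private interactions form a merge of these plays and of a play of $S$. This merge can still be played in the world once control names are forgotten.

(d) Choose, for each machine, a path whose label is refined by its play, and follow the given merge. When a machine is about to start an edge $p\xto{m_I}p_I$, it privately selects the corresponding probe and forks all the $G_i$. The guards in $m_I$ are then available in distinct agents, and fire in the prescribed groups. After the last group, the other agents give up and the machine returns to rest in $p_I$. Jumps are executed privately. The new names of the given play may clash with control names, in which case we rename them. This is possible because the rule is closed under permutations.
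\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
Let $\kappa_0$ be the initial configuration, so that $|\kappa_0|=(S,p_1,\dots,p_n,\omega)$. Reachability and success are invariant under permutations of names.

Assume that $\kappa_0$ is safe, and let $|\kappa_0|$ reach $X$. By (d), we may take $X=|\kappa|$ with $\kappa$ reachable and at rest. By safety and (a), $\kappa$ reaches some $\kappa'$ at rest with $|\kappa'|$ successful. By (c), $X$ reaches $|\kappa'|$.

Conversely, assume that $|\kappa_0|$ is safe. By (a), any configuration reachable from $\kappa_0$ reaches some $\kappa$ at rest. By (c), $|\kappa_0|$ reaches $|\kappa|$, which therefore reaches a successful mixed configuration. By (d) and (b), $\kappa$ reaches a successful configuration.
\end{proof}

\section{Conclusion and perspectives}

\subsection{Conclusion}

For every rule in our format, a fair test observes tree failures over plays of guards, with refused sets closed under refinement. This yields a compositional model whose equality is fair testing equivalence, and carries out the programme of~\cite{H} for first-order extensions of the $\pi$-calculus.

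The model has two limitations. First, its operations are followed by a closure, which is a greatest fixed point computed from failures; we have no presentation of it by local rewriting of plays. Second, the two regimes are treated separately, and we make no claim that they induce the same preorder on finitely presented processes.

\subsection{Perspectives}

Rules act on names and cannot move or copy running code, so ambients and passivation lie outside the format. Higher-order communication looks closer, since procedures may be represented by names of servers. It would also be useful to know which translations between rules preserve and reflect failures, and whether Proposition~\ref{prop:iter} yields a decision procedure for recursion-free $\pi$-terms without matching.

\begin{thebibliography}{99}
\bibitem{BFL} G.~Bernardi, H.~F\'er\'ee and G.~Lopez. A uniform characterisation of the (a)synchronous must-preorder. arXiv:2605.02362, 2026.
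\bibitem{BD} M.~Boreale and R.~De Nicola. Testing equivalence for mobile processes. \emph{Information and Computation} 120, 1995.
\bibitem{BS} M.~Boreale and D.~Sangiorgi. Bisimulation in name-passing calculi without matching. In \emph{LICS}, 1998.
\bibitem{BRV} E.~Brinksma, A.~Rensink and W.~Vogler. Fair testing. In \emph{CONCUR}, LNCS 962, 1995.
\bibitem{EHS} C.~Eberhart, T.~Hirschowitz and T.~Seiller. An intensionally fully-abstract sheaf model for $\pi$ (expanded version). \emph{Logical Methods in Computer Science} 13(4:9), 2017.
\bibitem{FMS} M.~Fiore, E.~Moggi and D.~Sangiorgi. A fully-abstract model for the $\pi$-calculus. In \emph{LICS}, 1996.
\bibitem{FG} C.~Fournet and G.~Gonthier. A hierarchy of equivalences for asynchronous calculi. \emph{Journal of Logic and Algebraic Programming} 63, 2005.
\bibitem{Hennessy} M.~Hennessy. A fully abstract denotational semantics for the $\pi$-calculus. \emph{Theoretical Computer Science} 278, 2002.
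\bibitem{H} T.~Hirschowitz. Full abstraction for fair testing in CCS (expanded version). \emph{Logical Methods in Computer Science} 10(4:2), 2014.
\bibitem{HT} K.~Honda and M.~Tokoro. An object calculus for asynchronous communication. In \emph{ECOOP}, 1991.
\bibitem{HY} K.~Honda and N.~Yoshida. On reduction-based process semantics. \emph{Theoretical Computer Science} 151, 1995.
\bibitem{Laird} J.~Laird. A game semantics of the asynchronous $\pi$-calculus. In \emph{CONCUR}, 2005.
\bibitem{Milner} R.~Milner. \emph{Communicating and Mobile Systems: the $\pi$-Calculus}. Cambridge University Press, 1999.
\bibitem{NC} V.~Natarajan and R.~Cleaveland. Divergence and fair testing. In \emph{ICALP}, 1995.
\bibitem{RV} A.~Rensink and W.~Vogler. Fair testing. \emph{Information and Computation} 205, 2007.
\bibitem{Roscoe} A.~W.~Roscoe. Seeing beyond divergence. In \emph{Communicating Sequential Processes: The First 25 Years}, LNCS 3525, 2005.
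\bibitem{RB} W.~Rounds and S.~Brookes. Possible futures, acceptances, refusals, and communicating processes. In \emph{FOCS}, 1981.
\bibitem{Stark} I.~Stark. A fully abstract domain model for the $\pi$-calculus. In \emph{LICS}, 1996.
\bibitem{WM} S.~Ware and R.~Malik. A state-based characterisation of the conflict preorder. In \emph{FOCLASA}, EPTCS 58, 2011.
\end{thebibliography}

\end{document}
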